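# A short proof of the optimal read bandwidth for splitting locally repairable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Fang determined the minimum read bandwidth needed to split a codeword of an optimal-distance locally repairable code (LRC), when the initial and final numbers of global parities are at most the locality. We give a short, self-contained proof of their full theorem. It covers the lower bound for nonlinear codes and the matching construction, with the same subpacketization. Both halves follow from one inequality. Its necessity is proved by counting, and its sufficiency by a one-parameter perturbation of a pyramid code.

## 1. Introduction

### The model

Write $[n]=\{1,\dots,n\}$, and fix integers $r\ge1$ and $\ell\ge0$. A *node* stores a vector $X\in\mathbb F_q^\alpha$, whose coordinates $X[1],\dots,X[\alpha]$ are called *symbols*. Distances are counted in nodes.

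For $r\mid K$, an *optimal $(K,h)$-LRC* is a systematic code, not necessarily linear, with the following properties.

- Its $K$ information nodes are divided into sets of size $r$. Each set has $\ell$ *local parities*, which are functions of that set. These $r+\ell$ nodes form a *group*, and the code restricted to a group has distance at least $\ell+1$.
- There are $h$ further nodes, the *global parities*, and the whole code has distance at least $\ell+h+1$.

The distance cannot be larger, since changing one information node changes at most $\ell+h+1$ nodes. The nodes in groups are called *local nodes*.

Let $\lambda\ge2$ and $r\mid k$. A *stable split conversion* turns a codeword of an initial optimal $(\lambda k,g)$-LRC into $\lambda$ codewords of one final optimal $(k,f)$-LRC. The message is divided into $\lambda$ *parts*, one for each final codeword. The groups of the initial codeword are kept unchanged as the groups of the final codewords. (Section 5 checks that this agrees with defining stability as keeping the most nodes.)

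We call the $g$ initial global parities *old parities* and the $\lambda f$ final global parities *new parities*. A coordinator downloads a fixed number of symbols from each initial node. The number may vary between nodes, and the download may be any function of that node's content. For every message, the downloads must determine the new parities. The *read bandwidth* $\gamma$ is the total number of symbols downloaded.

Throughout, put
$$N=\frac kr\,(r+\ell),\qquad a=f+\ell .$$
Thus each part has $N$ local nodes. Our $k,f,g,\lambda$ are the $k^F,g^F,g^I,\lambda^F$ of [1].

**Theorem** (Shi and Fang [1, Theorems IV.3 and V.1]). *Let $1\le f,g\le r$, and put*
$$
\Gamma=\begin{cases}
g+\dfrac{(\lambda f-g)N}{a}, & g\le f,\\[2.5ex]
\lambda f\,\dfrac{(\lambda-1)N+g+\ell}{(\lambda-1)a+g+\ell}, & g>f.
\end{cases}
$$

1. *For all $q$ and $\alpha$, every stable split conversion has $\gamma\ge\Gamma\alpha$.*
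2. *Over every sufficiently large finite field, some stable split conversion has $\gamma=\Gamma\alpha$. One can take $\alpha=a$ if $g\le f$, and $\alpha=\lambda a+g-f$ if $g>f$.*

The two expressions for $\Gamma$ agree when $f=g$.

### Previous work

Maturana and Rashmi introduced convertible codes [2]. They constructed split conversions for MDS codes [3] and for LRCs [4].

The MDS case of the theorem is $\ell=0$, $r=k$. There the two constructions of [3] are optimal. For $g\le f$ this was shown in [3]. For $f<g\le k$ it was shown by Singhvi, Chopra and Rashmi [5] using entropy, and by Wang and Hu [6] for linear codes. Wang and Hu [7] have since settled linear MDS conversion for $f<k<g$, which is outside the present range.

Chopra, Singhvi and Rashmi [8] studied the merging of LRCs and posed the split problem. Shi and Fang [1] solved it for $f,g\le r$, and theirs is the only previous proof that I know. Their lower bound uses a sequence of averaged conditional mutual-information inequalities. Their upper bound has three separate constructions, for $f=g$, $f>g$ and $f<g$. Each has its own MDS array code and conversion procedure, and all rely on a multivariate mixing lemma.

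### What is new

The contribution of this paper is the proof, which differs in three ways.

- **One inequality gives both halves.** The cases of the theorem are the solutions of the inequality $(*)$ below.
- **The lower bound is a direct count.** We vary the new parities while holding most downloads fixed. No entropy or rank inequality is needed.
- **One construction covers all cases.** Let $y$ list the new parity symbols that the local nodes do not supply. We add $\varepsilon y$ to suitable symbols of the old parities, so that the coordinator learns $(A+\varepsilon I)y$ for some square matrix $A$. For almost every $\varepsilon$ this determines $y$, whatever $A$ is. This replaces the global piggyback layers, tail codes and cyclic relabelling of [1]. The mixing lemma is not needed either.

Several ingredients are known. Inequality (1) is the LRC form of the cut-set bound of [3]. Inequalities (1) and (2) correspond to [1, Lemmas IV.2 and IV.3]. The lemma in Section 3 is a counting form of the conditional MDS property of [8]. The base code is a pyramid code [9] built on a matrix of powers as in [2]. Step 2 of the construction uses piggybacking [10] on local parities, as in [1, 4]. Everything we use is proved below.

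## 2. Reduction to one inequality

Given numbers $\beta_1,\dots,\beta_\lambda\ge0$, put
$$B=\sum_t\beta_t,\qquad D=\lambda f\alpha-aB,\qquad m=\min(f,g),$$
and consider the inequality
$$D\ \le\ m\alpha+(g-m)\min_t\beta_t. \tag{$*$}$$
In the construction, the left side counts the new parity symbols still missing after the local nodes are read. The right side counts the old parity symbols that can carry them.

**Proposition A.** *In a stable split conversion with $f,g\le r$, let $\beta_t$ be the average number of symbols downloaded per local node of part $t$. Then $(*)$ holds, and $\gamma\ge NB+D$.*

**Proposition B.** *Suppose that integers $\alpha\ge1$ and $0\le\beta_t\le f\alpha/a$ satisfy $(*)$. Then over every sufficiently large finite field there is a linear stable split conversion with $\gamma=NB+D$.*

**Proof of the theorem.** Since $N\ge r+\ell\ge a$, the quantity
$$NB+D=\lambda f\alpha+(N-a)B$$
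is nondecreasing in $B$.

If $g\le f$, then $(*)$ says that $B\ge(\lambda f-g)\alpha/a$, which gives $NB+D\ge\Gamma\alpha$. Equality holds for
$$\alpha=a,\qquad(\beta_1,\dots,\beta_\lambda)=(f,\dots,f,\,f-g).$$

If $g>f$, put $\alpha_0=\lambda a+g-f=(\lambda-1)a+g+\ell$. Since $\min_t\beta_t\le B/\lambda$, inequality $(*)$ gives $(\lambda-1)f\alpha\le\alpha_0B/\lambda$. Hence
$$NB+D\ \ge\ \lambda f\alpha\left(1+\frac{(\lambda-1)(N-a)}{\alpha_0}\right)=\Gamma\alpha .$$
Equality holds throughout for
$$\alpha=\alpha_0,\qquad\beta_1=\dots=\beta_\lambda=(\lambda-1)f .$$

Part 1 now follows from Proposition A. Both displayed choices satisfy $(*)$ with equality and have $0\le\beta_t\le f\alpha/a$, so part 2 follows from Proposition B. ∎

## 3. Proof of Proposition A

**Lemma.** *In an optimal $(K,h)$-LRC with $h\le r$, let $E$ be a set of $h+\ell$ nodes of one group. Starting from any codeword, we can change the message so that the global parities take any prescribed values and no local node outside $E$ changes.*

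*Proof.* For each message, record the $K-r$ information nodes of the other groups, the $r-h$ nodes of this group outside $E$, and the $h$ global parities. The record determines every node outside $E$. Since $|E|$ is less than the distance, it determines the message. So the map from messages to records is an injection of $(\mathbb F_q^\alpha)^K$ into itself, and hence a bijection. We may therefore prescribe the last $h$ entries of the record and keep the others fixed. ∎

For each part $t$ and each $h\in\{f,g\}$, take a group of that part with the smallest total download. Let $E_t^h$ consist of the $h+\ell$ nodes of this group with the smallest downloads. At most $(h+\ell)\beta_t$ symbols are downloaded from $E_t^h$. Fix a starting message.

**First count.** Apply the lemma to each final codeword. We can give the new parities any of their $q^{\lambda f\alpha}$ values without changing a local node outside $\bigcup_tE_t^f$. Different values require different downloads. Only the downloads from $\bigcup_tE_t^f$ and from the old parities can vary. So, if $u$ symbols are downloaded from the old parities,
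$$\lambda f\alpha\le aB+u. \tag{1}$$
Thus $u\ge D$, and $\gamma=NB+u\ge NB+D$.

The old parities themselves take at most $q^{g\alpha}$ values, so the same count gives $D\le g\alpha$. This is $(*)$ when $g\le f$.

**Second count.** Let $g>f$, fix a part $s$, and return to the starting message. As before, give the new parities of the parts $t\ne s$ any of their $q^{(\lambda-1)f\alpha}$ values, using the sets $E_t^f$ with $t\ne s$.

Now apply the lemma to the *initial* code and the set $E_s^g$, and restore the old parities to their starting values. This changes no information node outside part $s$, so it preserves the new parities just chosen.

The resulting initial codewords differ from the starting one only on $E_s^g\cup\bigcup_{t\ne s}E_t^f$. The downloads from these nodes must distinguish all the chosen values, so
$$(\lambda-1)f\alpha\le a(B-\beta_s)+(g+\ell)\beta_s. \tag{2}$$
Equivalently, $D\le f\alpha+(g-f)\beta_s$. Since $s$ was arbitrary, this is $(*)$. ∎

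## 4. Proof of Proposition B

### Step 1. The base codes

Consider the matrix $M=(\theta^{iv})$ with $i\in[\ell+\max(f,g)]$ and $v\in[\lambda k]$. Every minor of $M$ is a nonzero polynomial in $\theta$: by the strict rearrangement inequality, its diagonal term is its only term of highest degree. For large $q$, fix $\theta\in\mathbb F_q$ at which no minor vanishes.

If $\xi\in\mathbb F_q^{\lambda k}$ has weight $w\ge1$, then $M\xi$ has at most $w-1$ zero entries, since otherwise a $w\times w$ minor would vanish. Therefore, for $n\le \ell+\max(f,g)$,
$$\xi\text{ and the first }n\text{ entries of }M\xi\text{ have total weight at least }n+1. \tag{3}$$

Let $x_{t,v}\in\mathbb F_q^\alpha$, for $v\in[k]$, be the information nodes of part $t$. Partition $[k]$ into blocks $S$ of size $r$, and define
$$
p_i(t,S)=\sum_{v\in S}\theta^{iv}x_{t,v},\qquad
Y_{t,i}=\sum_Sp_i(t,S),\qquad
P_i=\sum_t\theta^{i(t-1)k}\,Y_{t,i}.
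$$
Put $F=\{\ell+1,\dots,\ell+f\}$ and $G=\{\ell+1,\dots,\ell+g\}$. In the base codes:

- the group $(t,S)$ has local parities $p_i(t,S)$ for $i\in[\ell]$;
- part $t$ has new parities $Y_{t,i}$ for $i\in F$;
- the old parities are $P_i$ for $i\in G$.

These codes treat the $\alpha$ coordinates separately, so it suffices to check their distances for $\alpha=1$. For a group, apply (3) with $\xi$ supported on $S$ and $n=\ell$. For the final code, take $\xi$ supported on $[k]$ and $n=\ell+f$. For the initial code, take $\xi$ to be the whole message and $n=\ell+g$.

In the last two cases, an entry $i\le\ell$ of $M\xi$ need not be stored. However, it is a linear combination of the $i$th local parities of the groups, so if it is nonzero then one of those parities is nonzero. Both base codes are therefore optimal LRCs.

We now perturb them using a scalar $\varepsilon\ne0$, to be chosen in Step 4.

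### Step 2. The local nodes supply $aB$ new parity symbols

Let $\beta=\max_t\beta_t$. The hypothesis $a\beta\le f\alpha$ says that $\ell\beta\le f(\alpha-\beta)$. So we can fix an injection
$$[\ell]\times[\beta]\longrightarrow F\times\{\beta+1,\dots,\alpha\},\qquad(i,c)\longmapsto(i',c').$$
In every group of both codes, and for every $(i,c)\in[\ell]\times[\beta]$, replace symbol $c$ of local parity $i$ by
$$p_i(t,S)[c]+\varepsilon\,p_{i'}(t,S)[c']. \tag{4}$$
This is still a function of the group's information nodes. The rule is the same for every $t$, so all parts still use the same final code.

The coordinator reads the first $\beta_t$ symbols of every local node of part $t$. From the information nodes it computes $p_i(t,S)[c]$ for all $i$, all $S$ and all $c\le\beta_t$. In particular, it obtains the $f\beta_t$ symbols $Y_{t,i}[c]$ with $i\in F$ and $c\le\beta_t$.

For each $(i,c)\in[\ell]\times[\beta_t]$, it also extracts $p_{i'}(t,S)[c']$ from (4), and sums over $S$ to obtain $Y_{t,i'}[c']$. These are $\ell\beta_t$ further symbols, because the map is injective and $c'>\beta$.

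Over all parts, the coordinator now has $aB$ of the $\lambda f\alpha$ new parity symbols. Let $y$ be the vector of the remaining $D$ symbols. Its entries are linear forms in the message and do not depend on $\varepsilon$.

### Step 3. The old parities supply the rest

Call an old parity symbol $P_i[c]$, with $i\in G$, *usable* if $i\in F$ or $c\le\min_t\beta_t$. In the first case it is a linear combination of new parity symbols. In the second case the coordinator can already compute it. Either way, it is a linear form in $y$ plus a known quantity.

Since $|F\cap G|=m$, the number of usable symbols is the right side of $(*)$. Choose any $D$ of them. They form a vector
$$Ay+z,$$
where $A$ is a $D\times D$ matrix independent of $\varepsilon$, and $z$ is known to the coordinator.

Modify the initial code by adding $\varepsilon y$ to these $D$ symbols. They now store
$$(A+\varepsilon I)\,y+z .$$
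The coordinator reads them. If $\det(A+\varepsilon I)\ne0$, it solves for $y$ and so has all the new parities. In total it has read $NB+D$ symbols.

### Step 4. Choosing $\varepsilon$

It remains to preserve the distances of the groups, the final code and the initial code. A linear code has distance at least $d$ exactly when its generator matrix keeps full row rank after the columns of any $d-1$ nodes are deleted. So we need finitely many matrices to have full row rank.

The entries of these matrices have degree at most one in $\varepsilon$. By Step 1, each matrix has full row rank at $\varepsilon=0$. Choose in each a maximal minor that is nonzero at $\varepsilon=0$.

The product of these minors with the monic polynomial $\varepsilon\det(A+\varepsilon I)$ is a nonzero polynomial in $\varepsilon$. Its degree is bounded independently of $q$. For every sufficiently large $q$, some $\varepsilon\in\mathbb F_q$ is not a root. For this $\varepsilon$, both codes are optimal LRCs and the conversion succeeds. ∎

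## 5. Remarks

**The definition of stability.** In [1], a conversion is first called stable if it keeps as many nodes as possible, with information nodes kept as information nodes. This is then shown to mean that all groups are kept, which is the working definition there and here. For completeness, we give the argument.

Changing one information node of an optimal $(K,h)$-LRC can affect only that node, its $\ell$ local parities and the $h$ global parities. By the distance condition it changes all of them. So a local parity depends on exactly the information nodes of its group, and a global parity depends on every information node of its codeword.

An old parity therefore cannot belong to a final codeword. Hence at most $\lambda N$ nodes can be kept, and our construction keeps that many.

Conversely, suppose all $\lambda N$ local nodes are kept. Each initial local parity is then a final parity that depends on the same $r$ information nodes. If $k>r$, it must be a local parity of the same group. If $k=r$, the final code is MDS, and we may designate the $\ell$ inherited parities as its local parities.

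**An example.** Take $\lambda=2$, $k=4$, $r=2$, $\ell=1$, $f=1$ and $g=2$, as in [1, Section V-C]. Then $\alpha=5$ and $\beta_1=\beta_2=1$. Reading one symbol from each of the 12 local nodes gives two symbols of each new parity, which leaves $D=6$. The six usable symbols are all five symbols of the first old parity and the first symbol of the second. The total is $18=\Gamma\alpha$.

**Scope.** The proof allows $\ell=0$, so it also proves the MDS results of [3, 5, 6] in the range $f,g\le k$. As in [1], the construction needs a sufficiently large field, and we claim no improvement in field size.
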